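# Field-induced valleys and ground state phases of a vertical diatomic artificial molecule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive asymptotically exact electrochemical potentials and ground state spins for two vertically coupled quantum dots in a magnetic field with a component $B_\perp$ perpendicular to the current. For a thin molecule, we expand the three-dimensional Coulomb problem with a proved error bound, for any electron number $N$, interaction strength and field direction. Once $B_\perp$ has split the lowest subband into two valleys, the spins follow the period-four sequence $\frac12,1,\frac12,0$ without any Zeeman coupling. We prove this for $N\le4$ at every interaction strength in a purely perpendicular field, and for every $N$ at weak interaction away from level crossings. In the two-layer model, at any interdot distance, we prove that the two-electron exchange energy changes sign and then decays as $B_\perp^{-5}$, not exponentially.

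## I. Introduction

Two quantum dots (QD's) stacked along the growth axis form a quantum molecule (QM) whose bond can be tuned magnetically. A field $B_\parallel$ parallel to the drain current preserves the axial symmetry. A field $B_\perp$ perpendicular to the current breaks it and acts on the tunneling. Ancilotto *et al.* [1] measured the ground state (g.s.) electrochemical potentials for $3\le N\le6$ in both geometries, and reproduced the phase transitions with local-spin density-functional theory (LSDFT).

Earlier work on the interacting $B_\perp$ problem is numerical or variational. Burkard, Seelig and Loss [2] found an exponentially suppressed two-electron exchange energy $J$. In their Heitler–London calculation, $J$ changed sign only for weak confinement. Bellucci *et al.* [3,4] carried out full configuration interaction calculations up to $N=5$ in fields of any direction. They also reported an exponential vanishing of $J$, and attributed the singlet–triplet transition in $B_\perp$ to the Zeeman term.

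Here we obtain the electrochemical potentials for every $N$, and the spin phases, without a density functional or a truncated basis. We work in two limits. The first is a thin QM, described by the full three-dimensional (3D) Hamiltonian. The second is a large $B_\perp$ in the two-layer model, with all other parameters arbitrary. In both limits we find an orbital mechanism that makes the two-electron g.s. a triplet. The results are asymptotic, and we do not fit the measured curves.

The analysis uses several known ideas. An in-plane field gives the lowest subband of a double well two minima [5]. Fourfold shells and exchange between valleys are familiar from nanotube and silicon dots [6], and a single-determinant estimate in Ref. [4] already contains a small exchange integral favoring the triplet. Thin-layer limits have been proved for atoms at zero field [7], and for a mean-field electron gas in an in-plane field [8]. The new results are the controlled many-body treatment of the field-induced valleys, the spin sequence, and the power law for $J$.

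Section II defines the model, Sec. III derives the two expansions, and Sec. IV extracts the g.s. phases. Section V summarizes the results.

## II. Model

As in Ref. [1], electrons of effective mass $m$ move in a lateral parabola of frequency $\omega$ and an even, bounded vertical potential $U(z)$. We take $\vec B=(B_\perp,0,B_\parallel)$ and $\vec A=(-B_\parallel y,-B_\perp z,0)$. The Zeeman term commutes with the rest of the Hamiltonian and lowers the bottom of a spin-$S$ multiplet by $|g_s^*|\mu_B|\vec B|S$. We omit it, so all energies and g.s. spins below are orbital ones.

Energies are measured in units of $\hbar\omega$, and $\mathbf r=(x,y)$ in units of $\ell=(\hbar/m\omega)^{1/2}$. We write $z=d\zeta$, where $d$ is a vertical length such as the distance between the well centers. With $a_0^*$ the effective Bohr radius, define

$$\varepsilon=\frac d\ell,\quad \lambda=\frac{\ell}{a_0^*},\quad \beta=\frac{eB_\perp d^2}{\hbar c},\quad \gamma=\frac{eB_\parallel}{mc\omega},\quad v(\zeta)=\frac{md^2}{\hbar^2}U(d\zeta).$$

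The Hamiltonian is then

$$H=\sum_i\left[\varepsilon^{-2}h(\varepsilon p_{y,i})+M_i\right]+\lambda\sum_{i<j}V_\varepsilon(ij),\tag{1}$$

with

$$h(k)=-\tfrac12\partial_\zeta^2+v(\zeta)+\tfrac12(k-\beta\zeta)^2,\qquad M=\tfrac12(p_x-\gamma y)^2+\tfrac12r^2,$$

$$V_\varepsilon(ij)=\left[r_{ij}^2+\varepsilon^2(\zeta_i-\zeta_j)^2\right]^{-1/2}.\tag{2}$$

Its g.s. energy is $E(N)$, and $\mu(N)=E(N)-E(N-1)$.

In the standard *two-layer model* [9], $\zeta$ takes only the values $\pm\frac12$ and integrals over $\zeta$ become sums. In terms of the bonding–antibonding splitting $\Delta_{\rm SAS}$,

$$h(k)=\tfrac12(k-\beta\zeta)^2-t_0\sigma_x,\qquad t_0=md^2\Delta_{\rm SAS}/2\hbar^2,\tag{3}$$

where $\sigma_x$ interchanges the layers.

Let $\mathcal E(k)$ be the lowest eigenvalue of $h(k)$, and $\chi_k>0$ its normalized eigenfunction. This eigenvalue is simple, isolated, even and analytic in $k$, and $\chi_{-k}(\zeta)=\chi_k(-\zeta)$. For $\beta=0$ we assume that $v$ has a bound state. The thin limit requires one property of this one-dimensional band.

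**Condition (V).** The infimum $\mathcal E_0$ of $\mathcal E$ is attained only at $k=\pm k_0$, with $\eta^2\equiv\mathcal E''(k_0)>0$, and $\liminf_{|k|\to\infty}\mathcal E(k)>\mathcal E_0$.

There is one valley ($\nu=1$) if $k_0=0$, as happens for $\beta=0$. Otherwise there are two ($\nu=2$). We now verify (V) in three cases.

*Two layers.* Here

$$\mathcal E(k)=\tfrac12k^2+\tfrac18\beta^2-\left(\tfrac14\beta^2k^2+t_0^2\right)^{1/2},\tag{4}$$

which is convex in $k^2$. Define $B_c$ by $\beta^2=4t_0$, that is, $(eB_cd/c)^2/2m=\Delta_{\rm SAS}$. Then (V) holds with one valley for every $B_\perp<B_c$, and with two for every $B_\perp>B_c$.

*Two square wells.* For given well width, well depth and $B_\perp>0$, (V) holds with two valleys once the barrier is thick enough. To see this, first take one well of depth $v_0$ on $|\zeta|<\frac12$, with band $\mathcal E_1$. Differentiation of the eigenvalue equation gives

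$$\chi_k^2\,\partial_\zeta\partial_k\ln\chi_k=2\beta\int_\zeta^\infty(\zeta'-\langle\zeta\rangle)\chi_k^2\,d\zeta'>0 .$$

After shifting $\zeta$ by $k/\beta$, the Hellmann–Feynman theorem gives $\beta\mathcal E_1'=v_0[\chi_k(\frac12)^2-\chi_k(-\frac12)^2]$. Hence $\mathcal E_1'>0$ for $k>0$, and $\mathcal E_1''(0)>0$.

Now put two such wells at $\pm L$. For $k\ge0$, the well at $-L$ is bounded in modulus by $CL^{-2}(k-\beta\zeta)^2$, so its relative size as a perturbation is $O(L^{-2})$. Thus $\mathcal E(k)-\mathcal E_1(k-\beta L)\to0$ uniformly on $k\ge0$. By analytic perturbation theory [10], two derivatives also converge near $k=\beta L$. This proves (V) for large $L$.

*Smooth double wells.* Let $v$ have three bounded derivatives and exactly two global minima, both nondegenerate and below its lower limit at infinity. Put $s=k/\beta$ and $\zeta=s+u/\sqrt\beta$. Then $h$ is an oscillator of frequency $\beta$ plus the bounded term $v(s+u/\sqrt\beta)$. Perturbation theory gives $\mathcal E-\beta/2=v(s)+o(1)$ and $\partial_s^2\mathcal E=v''(s)+o(1)$, uniformly in $s$. So (V) holds with two valleys for all large $\beta$.

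## III. Theory

We write $\|\cdot\|_s$ for the Sobolev norm of order $s$ in the lateral coordinates. The constants $C,c>0$ do not depend on the expansion parameter. We use Hardy's inequality [11] in $n=1,2$ dimensions:

$$\big\||x|^{-s}\phi\big\|\le C\big\||p|^s\phi\big\|,\qquad 0\le s<n/2 .\tag{5}$$

### A. The thin molecule

Give each electron a valley index $\tau=\pm1$ if $\nu=2$, in addition to its spin. On antisymmetric functions of the lateral coordinates and these $2\nu$ internal states, define

$$H_0=\sum_iT_0(i)+\lambda\sum_{i<j}\frac1{r_{ij}},\qquad T_0=M+\tfrac12\eta^2p_y^2 .\tag{6}$$

This is a two-dimensional QD with a discrete spectrum and $SU(2\nu)$ symmetry. The symmetry is broken by

$$W=\tfrac16\mathcal E'''(k_0)\sum_i\tau_ip_{y,i}^3+\lambda\sum_{i<j}\delta(\mathbf r_{ij})\,\mathcal O_{ij},\tag{7}$$

$$\mathcal O_{ij}=-D_s\frac{1+\tau_i\tau_j}2-D_o\frac{1-\tau_i\tau_j}2+X\left(\tau_i^+\tau_j^-+\tau_i^-\tau_j^+\right).\tag{8}$$

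Here $\tau^\pm$ move an electron between the valleys. With $\chi_\pm=\chi_{\pm k_0}$,

$$D_{s,o}=2\pi\iint|\zeta-\zeta'|\,\chi_+^2(\zeta)\chi_\pm^2(\zeta')\,d\zeta\, d\zeta',$$

$$X=\frac{\pi}{k_0}\iint(\chi_+\chi_-)(\zeta)\,(\chi_+\chi_-)(\zeta')\,e^{-2k_0|\zeta-\zeta'|}\,d\zeta\, d\zeta'.\tag{9}$$

For one valley the cubic term vanishes and $\mathcal O_{ij}=-D_s$, the usual finite-thickness correction [12].

**Theorem 1.** *Fix $N,\lambda,\beta,\gamma$ and $v$ (or $t_0$), assume (V), and put $H_\varepsilon=H-N\mathcal E_0/\varepsilon^2$. In each spin sector, the $j$th eigenvalue of $H_\varepsilon$ tends to the $j$th eigenvalue of $H_0$ as $\varepsilon\to0$. Those tending to a level $E_0$ of $H_0$ are*

$$E_0+\varepsilon w_a+O(\varepsilon^{3/2}),\tag{10}$$

*where the $w_a$ are the eigenvalues of the matrix of $W$ in that level.*

*Regularity.* Writing $r^{-1}=r^{-1/4}r^{-3/4}$ and using (5), we have

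$$|\langle\Xi,r_{ij}^{-1}\Phi\rangle|\le C\|\Xi\|_{1/4}\|\Phi\|_{3/4}.\tag{11}$$

The operator $K=\sum_iT_0(i)$ is a positive definite quadratic form in coordinates and momenta. Hence $\|\Phi\|_s\le C\|K^{s/2}\Phi\|$ for $0\le s\le2$. Apply $K^{-1/8}$ to $K\Phi=H_0\Phi-\lambda\sum r_{ij}^{-1}\Phi$ and use (11). This gives

$$\|\Phi\|_{7/4}+\sum_i\|r_i\Phi\|\le C[\Phi],\qquad[\Phi]\equiv\|(H_0+1)\Phi\|.\tag{12}$$

*Embedding.* Choose $s_0>0$, with $s_0<k_0/2$ if $\nu=2$. Let $\theta$ be smooth and even, with $0\le\theta\le1$, $\theta=1$ on $|s|\le s_0/2$, and $\theta=0$ on $|s|\ge s_0$. Map an envelope function to a 3D wave function by

$$\Gamma\phi=\sum_\tau e^{i\tau k_0y/\varepsilon}f_\tau(\varepsilon p_y,\zeta)\,\phi_\tau,\qquad f_\tau(s,\zeta)=\theta(s)\chi_{\tau k_0+s}(\zeta).\tag{13}$$

We also write $\Gamma$ for the $N$-fold tensor product. It commutes with permutations, spin, $x_i$ and $p_{x,i}$. It satisfies $\Gamma^\dagger\Gamma=\Theta^2$, where $\Theta=\prod_i\theta(\varepsilon p_{y,i})$.

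For a 3D state $\Psi$, put

$$\|\Psi\|_\varepsilon^2=\langle\Psi,(H_\varepsilon+1)\Psi\rangle,\qquad\Xi=\Gamma^\dagger\Psi,\qquad\Psi^\perp=\Psi-\Gamma\Xi .$$

For one electron at fixed $k$, condition (V) and the gap above $\mathcal E(k)$ give

$$h(k)-\mathcal E_0\ge c(1-\Gamma\Gamma^\dagger),\qquad h(k)-\mathcal E_0\ge c\,\varepsilon^2\,\Gamma p_y^2\Gamma^\dagger .$$

Also $M\ge cp_x^2$ and $V_\varepsilon\ge0$. Summing over the electrons yields

$$\|\Xi\|_1+\|p_{x,i}\Psi^\perp\|\le C\|\Psi\|_\varepsilon,\qquad\|\Psi^\perp\|\le C\varepsilon\|\Psi\|_\varepsilon .\tag{14}$$

Consider the residual $\rho(\Psi,\Phi)=\langle\Psi,(H_\varepsilon\Gamma-\Gamma H_0)\Phi\rangle$, understood as a quadratic form. We shall prove that

$$|\rho(\Psi,\Phi)|\le C\varepsilon^{3/4}\|\Psi\|_\varepsilon[\Phi],\tag{15}$$

and that, for eigenfunctions $\Phi,\Phi'$ of $H_0$,

$$\rho(\Gamma\Phi',\Phi)=\varepsilon\langle\Phi',W\Phi\rangle+O(\varepsilon^{3/2}).\tag{16}$$

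*One-body terms.* Each electron contributes $\Gamma\,\delta T+[M,\Gamma]$ to the residual, where

$$\delta T=\varepsilon^{-2}\left[\mathcal E(\tau k_0+\varepsilon p_y)-\mathcal E_0\right]-\tfrac12\eta^2p_y^2,$$

$$[M,\Gamma]=i\varepsilon\Gamma'\left[(1+\gamma^2)y-\gamma p_x\right]-\tfrac12(1+\gamma^2)\varepsilon^2\Gamma''.\tag{17}$$

Primes on $\Gamma$ mean that $f_\tau$ is differentiated with respect to $s$.

On the support of $\theta$ we have $|\delta T|\le C\varepsilon|p_y|^3\le C\varepsilon^{3/4}|p_y|^{11/4}$. Its contribution is therefore at most $C\varepsilon^{3/4}\|\Xi\|_1\|\Phi\|_{7/4}$. The commutator contributes at most $C\varepsilon\|\Psi\|[\Phi]$. Both bounds agree with (15).

For (16), let $p$ denote the full $2N$-component momentum. Taylor's formula where $\varepsilon|p|\le s_0/2$, and the cubic bound elsewhere, give

$$\left|\Theta^2\delta T-\tfrac16\varepsilon\mathcal E'''(k_0)\tau p_y^3\right|\le C\varepsilon^{3/2}|p|^{7/2}.$$

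By (12), this produces the first term of $W$ with error $O(\varepsilon^{3/2})$. Since $\chi_k$ is real and normalized, the one-electron maps obey $\Gamma^\dagger\Gamma'=\theta\theta'$. This function vanishes for $|p_y|<s_0/2\varepsilon$, so the commutator contributes only $O(\varepsilon^2)$.

*Coulomb terms.* Take the pair $(1,2)$ and write $V_0=1/r_{12}$. Its contribution, divided by $\lambda$, is

$$\langle\Psi^\perp,V_\varepsilon\Gamma\Phi\rangle+\langle\Xi,(\Gamma^\dagger V_\varepsilon\Gamma-V_0)\Phi\rangle .$$

We have $V_\varepsilon\le|x_{12}|^{-1/4}r_{12}^{-3/4}$. The one-dimensional form of (5), interpolation and (14) give

$$\big\||x_{12}|^{-1/4}\Psi^\perp\big\|\le C\|\Psi^\perp\|^{3/4}\|p_{x,1}\Psi^\perp\|^{1/4}\le C\varepsilon^{3/4}\|\Psi\|_\varepsilon .$$

Apply the two-dimensional form of (5) to each valley component of $\Gamma\Phi$ after removing its phase. This gives $\|r_{12}^{-3/4}\Gamma\Phi\|\le C\|\Phi\|_{3/4}$. The first term thus obeys (15).

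For the second term we use the lateral Fourier transform of $V_\varepsilon$, which is $(2\pi/|\kappa|)e^{-\varepsilon|\kappa||\zeta_1-\zeta_2|}$. A change of $\tau_1+\tau_2$ is forbidden by momentum conservation, because $4s_0<2k_0$. Therefore

$$\Gamma^\dagger V_\varepsilon\Gamma=\Theta(V_0+\varepsilon\Lambda)\Theta ,\tag{18}$$

where $\Lambda$ conserves $p_1+p_2$ and the momenta of the other electrons.

Write its kernel in the transfer $\kappa=p_1'-p_1$ as $(2\pi)^{-2}\Lambda(p',p)$. Put $k_i=\tau_ik_0+\varepsilon p_{y,i}$, define $k_i'$ likewise for the final state, and let $n_i=\chi_{k_i'}\chi_{k_i}$. When the electrons keep or swap their valleys, respectively,

$$\Lambda_{\rm keep}=\frac{2\pi}{\varepsilon|\kappa|}\left[\iint n_1(\zeta)n_2(\zeta')e^{-\varepsilon|\kappa||\zeta-\zeta'|}-1\right],$$

$$\Lambda_{\rm swap}=\frac{2\pi}{|Q|}\iint n_1(\zeta)n_2(\zeta')e^{-|Q||\zeta-\zeta'|},\qquad Q=(\varepsilon\kappa_x,\ \varepsilon\kappa_y\pm2k_0).\tag{19}$$

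On the support of $\Theta$ the following facts hold:

- The function $(1+|\zeta|)\chi_k$ is Lipschitz in $k$, with values in $L^2$.
- In $\Lambda_{\rm keep}$, $\int n_i=1-\frac12\|\chi_{k_i'}-\chi_{k_i}\|^2=1-O(\varepsilon^2\kappa_y^2)$, and $\varepsilon|\kappa_y|\le2s_0$.
- In $\Lambda_{\rm swap}$, $|Q|\ge k_0$.

Together with $0\le e^{-x}-1+x\le\min(x,x^2/2)$, they imply $|\Lambda|\le C$ and $|\Lambda-\mathcal O_{12}|\le C\varepsilon(|p|+|p'|)$. Hence

$$|\Lambda-\mathcal O_{12}|\le C\varepsilon^{1/2}\left(|p|^{1/2}+|p'|^{1/2}\right).\tag{20}$$

A bounded kernel of this type has matrix elements bounded by $C\mathcal N(\Xi)\mathcal N(\Phi)$. Here $\mathcal N$ is the $L^1$ norm in the relative momentum, followed by the $L^2$ norm in the remaining momenta. The Cauchy–Schwarz inequality gives

$$\mathcal N(\Phi)\le C\|\Phi\|_{5/4},\qquad\mathcal N(\Theta\Xi)\le C|\ln\varepsilon|^{1/2}\|\Xi\|_1 .$$

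The second bound uses $\int_{|p_y|\le s_0/\varepsilon}d^2p/(1+p^2)\le C|\ln\varepsilon|$. Thus $\varepsilon\Theta\Lambda\Theta$ obeys (15). So does $\Theta V_0\Theta-V_0$, by (11) and $\|(1-\Theta)\Xi\|_{1/4}\le C\varepsilon^{3/4}\|\Xi\|_1$. This completes the proof of (15).

For (16), the pair contributes $\lambda\langle\Phi',(\Theta V_0\Theta-\Theta^2V_0+\varepsilon\Theta\Lambda\Theta)\Phi\rangle$. Both eigenfunctions satisfy $\|(1-\Theta)\Phi\|_{1/4}\le C\varepsilon^{3/2}$. By (11), the first two terms therefore cancel up to $O(\varepsilon^{3/2})$.

In the last term we use (20), $1-\Theta\le C\varepsilon^{1/2}|p|^{1/2}$ and $\mathcal N(|p|^{1/2}\Phi)\le C\|\Phi\|_{7/4}$. These allow us to replace $\Theta\Lambda\Theta$ by the constant kernel $\mathcal O_{12}$, with a total error $O(\varepsilon^{3/2})$. That kernel represents $\delta(\mathbf r_{12})\mathcal O_{12}$, which proves (16).

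*Eigenvalues.* Let $R_\varepsilon=(H_\varepsilon+1)^{-1}$ and $R_0=(H_0+1)^{-1}$. Inserting $\Psi=R_\varepsilon\psi$ and $\Phi=R_0\phi$ in (15) gives $\|R_\varepsilon\Gamma-\Gamma R_0\|\le C\varepsilon^{3/4}$. Equation (14) gives $\|R_\varepsilon(1-\Gamma\Gamma^\dagger)\|\le C\varepsilon$. Hence

$$\|R_\varepsilon-\Gamma R_0\Gamma^\dagger\|\le C\varepsilon^{3/4}.$$

The compact operator $\Gamma R_0\Gamma^\dagger$ has the same nonzero eigenvalues as $R_0^{1/2}\Theta^2R_0^{1/2}=R_0+O(\varepsilon^2)$. The min-max principle now gives convergence of the eigenvalues, with multiplicity, in each spin sector.

Let $\Pi$ project on the eigenvalues of $H_\varepsilon$ that tend to $E_0$. Let $\Phi_a$ be an orthonormal basis of that level of $H_0$. On the range of $1-\Pi$ we have $|H_\varepsilon-E_0|\ge c(H_\varepsilon+1)$. Thus (15) implies $\|(1-\Pi)\Gamma\Phi_a\|_\varepsilon\le C\varepsilon^{3/4}$.

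The vectors $\Pi\Gamma\Phi_a$ consequently have Gram matrix $1+O(\varepsilon^{3/2})$, and they span the range of $\Pi$. By (16), the matrix of $H_\varepsilon-E_0$ between them is $\varepsilon\langle\Phi_a,W\Phi_b\rangle+O(\varepsilon^{3/2})$. This proves Theorem 1. ∎

### B. Large fields at arbitrary interdot distance

We now take the two-layer model with $\gamma=0$. We fix $\varepsilon>0$, $\lambda>0$ and $t=\Delta_{\rm SAS}/2\hbar\omega>0$, and let $q=\beta/\varepsilon\to\infty$. A gauge transformation in each layer gives

$$H=H_{\rm dec}-tF,\qquad F=\sum_j\left(u_j\sigma_j^++u_j^*\sigma_j^-\right),\qquad u_j=e^{iqy_j}.\tag{21}$$

Here $\sigma^+$ moves an electron from dot $L$ to dot $R$. The field-independent operator $H_{\rm dec}=K+\lambda\sum V_\varepsilon(ij)$, with $K=\frac12\sum(p_i^2+r_i^2)$, describes the QM without tunneling. Its g.s. energy is $E_{\rm dec}(N)$.

For two electrons in the same dot or in different dots, it reduces to

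$$H_s=K+\lambda/r,\qquad H_d=K+\lambda(r^2+\varepsilon^2)^{-1/2},\qquad r=r_{12}.$$

The normalized g.s. $\psi_0$ of $H_d$ is unique, positive and symmetric. It is a Schwartz function, because the interaction is smooth with bounded derivatives. Its energy $E_d$ lies strictly below the spectrum of $H_s$. Put $g=\int\psi_0(\mathbf r,\mathbf r)^2d^2r>0$.

**Theorem 2.** *For every $N$,*

$$E(N)=E_{\rm dec}(N)-2Nt^2q^{-2}+O(q^{-11/4}).\tag{22}$$

*For $N=2$, the lowest triplet energy minus the lowest singlet energy is*

$$J=-32\pi\lambda t^2g\,q^{-5}+O(q^{-11/2}).\tag{23}$$

Both parts use the inequality $(1+|p|^2)(1+|p+q\hat e|^2)\ge cq^2$, valid for any unit vector $\hat e$. It gives

$$\|u_j\phi\|_{-s}\le Cq^{-s}\|\phi\|_s,\qquad s\ge0,\tag{24}$$

and the same bound for $u_j^*$ and $u_1^*u_2$.

*Proof of (22).* By (24), $F$ has size $O(1/q)$ as a form perturbation of $H_{\rm dec}$. Degenerate perturbation theory [10] gives the g.s. shift, up to $O(q^{-3})$, as the lowest eigenvalue of

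$$-t\langle\Phi',F\Phi\rangle-t^2\langle F\Phi',RF\Phi\rangle .$$

Here $\Phi,\Phi'$ run over an orthonormal basis of the ground level of $H_{\rm dec}$, and $R$ is the reduced resolvent. The center of mass separates and is in its oscillator g.s., so the first term is $O(e^{-q^2/4N})$.

For the second term, write $(H_{\rm dec}-E_{\rm dec})F\Phi=\frac12q^2F\Phi+Z$, where

$$Z=q\sum_j(u_j\sigma_j^+-u_j^*\sigma_j^-)p_{y,j}\Phi+\lambda\sum_{i<j}[V_\varepsilon(ij),F]\Phi .$$

The argument for (12) shows that $\|\Phi\|_{7/4}<\infty$. Equations (24) and (5) then give $\|Z\|_{-1}=O(q^{1/4})$ and $\|RF\Phi'\|_1=O(q^{-1})$. Applying $R$, we find

$$\langle F\Phi',RF\Phi\rangle=2q^{-2}\left[\langle\Phi',F^2\Phi\rangle+O(q^{-3/4})\right].$$

Finally, $F^2$ equals $N$ plus oscillating terms. Their matrix elements are $O(1/q)$, by one integration by parts. This proves (22).

*Proof of (23).* Let $P$ interchange $\mathbf r_1$ and $\mathbf r_2$. Upper signs refer to the singlet and lower signs to the triplet. If $\psi$ is the $LR$ component of the wave function, the $RL$ component is $\pm P\psi$.

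The lowest energies satisfy $E_d-2t\le E_\pm\le E_d$. The upper bound follows from the trial state $\psi=\psi_0$ with no double occupancy. On this energy interval, $G=(H_s-E)^{-1}$ is positive and satisfies $\|G\phi\|_1\le C\|\phi\|_{-1}$.

The doubly occupied components are $tG(1\pm P)u_1\psi$ and $tG(1\pm P)u_2^*\psi$. Eliminating them gives, exactly,

$$(H_d-\Sigma_\pm-E)\psi=0,\qquad\Sigma_\pm=t^2\left[u_1^*G(1\pm P)u_1+u_2G(1\pm P)u_2^*\right].\tag{25}$$

By (24), $0\le\Sigma_\pm\le Cq^{-2}(H_d+1)$. Let $\bar\Pi=1-|\psi_0\rangle\langle\psi_0|$. For large $q$, the operator in (25), compressed to the range of $\bar\Pi$, is bounded below by $c(H_d+1)$. Eliminating that range as well gives

$$E_\pm=E_d-\langle\psi_0,\Sigma_\pm\psi_0\rangle+O\left(\|\bar\Pi\Sigma_\pm\psi_0\|_{-1}^2\right).\tag{26}$$

To evaluate $Gu_j\psi_0$, note that $u_j^*(K-E)u_j=\frac12q^2+L_j$, with $L_j=qp_{y,j}+K-E$. Define

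$$\phi_j=\frac2{q^2}\sum_{n=0}^6\left(-\frac{2L_j}{q^2}\right)^n\psi_0=\frac2{q^2}\psi_0+O(q^{-3}).$$

Then $(\frac12q^2+L_j)\phi_j=\psi_0+O(q^{-7})$. Both estimates hold in every Schwartz seminorm, uniformly in $E$. It follows that, in the norm $\|\cdot\|_1$,

$$Gu_j\psi_0=u_j\phi_j-\lambda Gr^{-1}u_j\phi_j+O(q^{-7}).\tag{27}$$

The total momentum $p_Y=p_{y,1}+p_{y,2}$ commutes with $r$, and $u_j$ shifts it by $q$. In terms of the relative momentum $p_{\rm rel}$,

$$(1+|p|^2)^{-1/2}\le C(1+p_{\rm rel}^2)^{-1/8}(1+p_Y^2)^{-3/8}.$$

The operator $(1+p_{\rm rel}^2)^{-1/8}r^{-1/4}$ is bounded, by (5). Hence

$$\|r^{-1}u_j\phi_j\|_{-1}\le Cq^{-3/4}\big\|r^{-3/4}(1+p_Y^2)^{3/8}\phi_j\big\|=O(q^{-11/4}).\tag{28}$$

Equation (27) and $P\phi_1=\phi_2$ now give

$$u_1^*G(1\pm P)u_1\psi_0=\phi_1\pm u_1^*u_2\phi_2-\lambda u_1^*(1\pm P)Gr^{-1}u_1\phi_1+O(q^{-7}).$$

We have $\bar\Pi\phi_1=O(q^{-3})$. By (24) and (28), the next two terms are $O(q^{-3})$ and $O(q^{-15/4})$ in the norm $\|\cdot\|_{-1}$. The other half of $\Sigma_\pm$ follows by complex conjugation and interchange of the electrons. The remainder in (26) is therefore $O(q^{-6})$.

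The same symmetries give $\langle\psi_0,\Sigma_\pm\psi_0\rangle=2t^2(\mathcal D\pm\mathcal K)$, where

$$\mathcal D=\langle u_1\psi_0,Gu_1\psi_0\rangle,\qquad\mathcal K=\langle u_2\psi_0,Gu_1\psi_0\rangle$$

are real. Using (27) twice,

$$\mathcal K=\langle u_2\psi_0,u_1\phi_1\rangle-\lambda\langle u_2\phi_2,r^{-1}u_1\phi_1\rangle+\lambda^2\langle r^{-1}u_2\phi_2,Gr^{-1}u_1\phi_1\rangle+O(q^{-7}).$$

The first term decays faster than any power of $q$. The third is $O(q^{-11/2})$, by (28). In the second we integrate over the center of mass. What remains is a Fourier integral of $1/r$ times a Schwartz function $f$, for which

$$\int e^{iqy}\frac{f(\mathbf r)}r\,d^2r=\frac{2\pi}qf(0)+O(q^{-2}).$$

This follows by convolving the transform of $f$ with $2\pi/|\kappa|$, and the error is controlled by Schwartz seminorms of $f$. Since $\phi_j=2q^{-2}\psi_0+O(q^{-3})$, we obtain

$$\mathcal K=-8\pi\lambda g\,q^{-5}+O(q^{-11/2}),$$

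uniformly in $E$. Also $\partial\mathcal D/\partial E=\|Gu_1\psi_0\|^2=O(q^{-2})$. Subtracting the two equations (26) gives

$$J\,[1+O(q^{-2})]=2t^2[\mathcal K(E_+)+\mathcal K(E_-)]+O(q^{-6}),$$

which is (23). ∎

## IV. Results and discussion

We begin with the thin QM. Let $\mu_0(N)$ be the electrochemical potential of the dot (6), and $w(N)$ the lowest eigenvalue of $W$ in its ground level. For every $N$ and $\lambda$, and any field direction, Theorem 1 gives

$$\mu(N)=\frac{\mathcal E_0}{\varepsilon^2}+\mu_0(N)+\varepsilon\left[w(N)-w(N-1)\right]+O(\varepsilon^{3/2}).\tag{29}$$

The first term shifts all Coulomb peaks equally. At leading order, the peak spacings depend on the vertical structure and on $B_\perp$ only through $\eta$ and $\nu$. In a purely parallel field $\eta=\nu=1$, and the thin QM fills like a single QD.

The cubic term of $W$ is odd under the inversion $\mathbf r_i\to-\mathbf r_i$, which is a symmetry of $H_0$. It therefore drops out of any level of definite parity. The spin is then decided by $\mathcal O_{ij}$ acting on the antisymmetric spin–valley states of a pair. For two valleys these six states have the following eigenvalues:

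| Pair state | Eigenvalue of $\mathcal O$ |
|---|---|
| Triplet, opposite valleys | $-D_o-X$ |
| Singlet, opposite valleys | $-D_o+X$ |
| Two singlets, equal valleys | $-D_s$ |

We have $X>0$ because $\chi_\pm>0$. Integration by parts gives

$$D_o-D_s=2\pi\int\left[\int_{-\infty}^\zeta(\chi_+^2-\chi_-^2)\,d\zeta'\right]^2d\zeta\ge0 .$$

The triplet is thus always lowest, by the margin

$$\Delta_v=\min(2X,\;X+D_o-D_s)>0.\tag{30}$$

*Up to four electrons, any $\lambda>0$.* Let $B_\parallel=0$, so that $H_0$ is a real Schrödinger operator. Its potential is locally of Kato class and bounded below. Without symmetry restrictions its g.s. $\Phi_N$ is then unique, continuous and strictly positive [13]. In particular, $\Phi_N$ is symmetric and has even parity, and $g_N=\langle\Phi_N,\delta(\mathbf r_{12})\Phi_N\rangle>0$.

With two valleys, $N\le4$ electrons can all share this orbital state. The ground level is $\Phi_N$ times the totally antisymmetric spin–valley states. For $N=1$ and $3$ all these states have $S=\frac12$, and for $N=4$ the single state has $S=0$. For $N=2$, Eq. (30) selects $S=1$. Summing $\mathcal O_{ij}$ over the pairs gives $w(1)=0$ and

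$$w(2)=-\lambda g_2(D_o+X),\qquad \frac{w(3)}{g_3}=\frac{w(4)}{2g_4}=-\lambda(D_s+2D_o+X).\tag{31}$$

The two-electron exchange energy is

$$J=-\varepsilon\lambda g_2\Delta_v+O(\varepsilon^{3/2}),\tag{32}$$

which is negative for small $\varepsilon$. With one valley, the same positivity argument gives a singlet. A sufficiently thin QM therefore has a singlet–triplet transition that needs no Zeeman coupling.

*Any $N$, weak interaction.* The field may now be tilted. The normal frequencies of $T_0$ solve

$$\Omega^4-[1+\eta^2(1+\gamma^2)]\Omega^2+\eta^2=0 .$$

Assume that its lowest $N+1$ orbital levels are nondegenerate. This excludes only finitely many values of the frequency ratio.

Take two valleys and write $N=4n+n'$, with $0\le n'<4$. At $\lambda=0$ there are $n$ full orbitals and $n'$ electrons in the next orbital $\varphi$. This level is a single irreducible $SU(4)$ multiplet of definite parity. It remains so for small $\lambda$, since $H_0$ has both symmetries. Hence $S=0$ for $n'=0$, and $S=\frac12$ for $n'=1,3$.

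For $n'=2$, the full orbitals act on the two outer electrons through a one-body spin–valley matrix. This matrix commutes with spin rotations, with $\tau$, and with interchange of the valleys, so it is a constant. As $\lambda\to0$, the matrix of $W/\lambda$ therefore tends to a constant plus $\mathcal O\int|\varphi|^4d^2r$. Its lowest state is the triplet, by (30).

To justify this limit, note that the eigenvectors are continuous in $\lambda$ in $L^2$, and bounded in $\|\cdot\|_{7/4}$ by (12). They are thus continuous in $\|\cdot\|_{5/4}$, which controls $\delta(\mathbf r_{12})$. So the triplet is lowest for $0<\lambda<\lambda_N$, for some $\lambda_N>0$. With one valley the same shell argument gives the minimal spin. Table I collects the results.

**Table I.** Orbital g.s. spin for sufficiently small $\varepsilon$. The entries hold for every $N$ when $0<\lambda<\lambda_N$ and the oscillator levels are nondegenerate. For $B_\parallel=0$ and $N\le2\nu$, they hold for every $\lambda>0$.

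| $N \bmod 4$ | 1 | 2 | 3 | 0 |
|---|---|---|---|---|
| One valley | 1/2 | 0 | 1/2 | 0 |
| Two valleys | 1/2 | 1 | 1/2 | 0 |

In the two-layer model all the band coefficients are elementary. For $B_\perp>B_c$, put $\xi=(B_c/B_\perp)^2$. Equations (4) and (9) give

$$\eta^2=1-\xi^2,\quad 2k_0=\beta\eta,\quad D_s=\pi\xi^2,\quad D_o=\pi(2-\xi^2),\quad X=\pi\xi^2\,\frac{1+e^{-\beta\eta}}{\beta\eta}.\tag{33}$$

The change from the first row of Table I to the second occurs at $B_c$. That is, the appropriate row applies at each fixed field on either side of $B_c$, once $\varepsilon$ is small enough.

The device of Ref. [1] has $d=15.2$ nm and $\Delta_{\rm SAS}\simeq3$ meV, so $B_c\simeq3.1$ T. Its LSDFT calculation finds a triplet for $N=2$ above about 4.7 T. It also finds that Hund's filling for $N=4$ ends near 1.5 T, and that $N=6$ acquires a spin above about 3.5 T. This pattern agrees with the second row of Table I. The comparison is only qualitative, since that device has $\varepsilon\simeq0.95$ and $\lambda\simeq1.6$.

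Theorem 2 places no restriction on $\varepsilon$, $\lambda$ or $\Delta_{\rm SAS}$. Let $\mathcal Q=eB_\perp d/\hbar c$. In physical units it reads

$$\mu(N)\simeq\mu_{\rm dec}(N)-\frac{m\Delta_{\rm SAS}^2}{2\hbar^2\mathcal Q^2},\qquad J\simeq-\frac{8\pi g}{\ell^2}\,\frac{m\Delta_{\rm SAS}^2}{\hbar^2a_0^*\mathcal Q^5}.\tag{34}$$

All peaks approach their no-tunneling positions by the same $B_\perp^{-2}$ law, whatever the interaction.

At zero field the hopping amplitudes in (21) are negative. The two-electron g.s. is then unique and positive, and $J>0$. Since $J$ is continuous in $q$ and negative for large $q$, **the exchange energy changes sign at a finite field in every two-layer QM.** As a check on the coefficient, inserting (33) into (32) and taking $\beta$ large reproduces the prefactor of (23). The two results were derived independently.

The power law has a simple origin. A single tunneling electron receives a momentum $q$, and its overlap with the lowest orbital of the other dot is Gaussian in $q$. This is the exponential suppression described in Refs. [2,3]. Two electrons can instead exchange dots while passing that momentum to each other through the Coulomb force. The amplitude contains two virtual hops, each of size $2t/q^2$, and one Coulomb factor $2\pi\lambda/q$. It involves no Gaussian overlap, and it favors parallel spins.

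For the parameters of Ref. [1] and the noninteracting value $g=1/2\pi$, the leading term in (34) is about $0.02$ meV at 10 T. The Zeeman energy there is about $0.25$ meV. Our result thus corrects the asymptotic law for $J$, but does not conflict with the Zeeman-dominated boundaries computed for GaAs [3,4]. Wells of finite width can be expected to follow (34) only while $\hbar^2\mathcal Q^2/2m$ is below their subband spacing, and their width will reduce the prefactor.

## V. Summary

We have expanded the many-body levels and electrochemical potentials of a thin vertical QM for every electron number, interaction strength and field direction, with error $O(\varepsilon^{3/2})$. The only assumption is condition (V) on the lowest subband, which we verified for three classes of double wells. When $B_\perp$ creates two valleys, Coulomb exchange between them produces the spin sequence of Table I. In the two-layer model at any interdot distance, the electrochemical potentials saturate as $B_\perp^{-2}$, and $J$ changes sign and decays as $B_\perp^{-5}$.

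The constants in the error terms are not explicit, so the theorems do not give the transition fields of a particular device. For $N\ge5$ at strong interaction, Theorem 1 reduces the spin problem to the dot (6) but does not solve it.
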